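\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}[1]{\,(\mathrm{mod}\ #1)}
\DeclareMathOperator*{\maxs}{max{}^{*}}

\begin{document}

\title[Three almost twin primes]{A short proof of Vinogradov's three primes theorem with almost twin primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matom\"aki and Shao showed that the three primes in Vinogradov's theorem can each be required to begin a bounded interval containing $m$ primes or, if the integer represented is $3$ modulo $6$, to be Chen primes. We give a short proof of both results from classical estimates, without a transference principle, Bohr sets or restriction theory. For the first result the new ingredient is a union bound over the shifts in Maynard's sieve. For the second we combine the non-negative model method of Grimmelt and Ter\"av\"ainen with a direct proof of the minor arc estimate that it needs.
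\end{abstract}

\maketitle

\section{Introduction}

Sieve methods give two well-known approximations to the twin prime conjecture. Chen \cite{Chen} found infinitely many primes $p$ with $p+2=P_2$, meaning that $p+2$ has at most two prime factors counted with multiplicity. After Zhang's theorem on bounded gaps \cite{Zhang}, Maynard \cite{Maynard} and, independently, Tao showed that for each $m$ there is an $H$ for which infinitely many intervals $[p,p+H]$ contain $m$ primes.

Vinogradov's theorem represents every large odd integer as a sum of three primes. Matom\"aki and Shao \cite{MS} proved that the summands may be taken to be almost twin primes of either kind. The purpose of this paper is to give a simpler proof of their two theorems.

\begin{theorem}\label{th:Maynard}
Given $m\ge1$, there is an $H=H(m)$ such that each sufficiently large odd $N$ is a sum $p_1+p_2+p_3$ of primes for which all three intervals $[p_i,p_i+H]$ contain at least $m$ primes.
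\end{theorem}

The proof gives $H\le\exp(\exp(O(m)))$.

\begin{theorem}\label{th:Chen}
Each sufficiently large $N\equiv3\pmod 6$ is a sum $p_1+p_2+p_3$ of primes with $p_i+2=P_2$ for $i=1,2,3$.
\end{theorem}

The proof in \cite{MS} uses a transference principle and the restriction theorem of Green and Tao \cite{GreenTao} to reduce matters to finding almost twin primes in Bohr sets. This is then done with weighted forms of the theorems of Maynard and Chen. The method was extended to binary problems in \cite{Ter} and to systems of linear equations in \cite{BST}.

The closest work to ours is that of Grimmelt and Ter\"av\"ainen \cite{GT1,GT2}, who bounded the number of $n\equiv4\pmod6$ that are not sums of two Chen primes. Their bounds are strong enough to imply Theorem~\ref{th:Chen}. Building on \cite{Grimmelt}, they sieve separately by the small primes and approximate Chen's minorant by a non-negative function, which in \cite{GT2} is the Cram\'er model. Our proof of Theorem~\ref{th:Chen} follows this strategy, in the easy setting where logarithmic savings suffice. On the minor arcs they rely on the estimate of Matom\"aki \cite{Matomaki} for well-factorable weights. They remark in \cite[Section 2.1]{GT1} that it is not clear how to adapt their strategy to the primes of Theorem~\ref{th:Maynard}.

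We add two things. The first is an averaging argument that proves Theorem~\ref{th:Maynard} with one fixed tuple of shifts. It lets us deduce both theorems from a single approximation result. The second is a short proof of the minor arc estimate, which needs neither well-factorable weights nor Mikawa's bound for quadratic phases \cite{Mikawa}.

Apart from standard facts about primes, divisors and linear exponential sums, we quote only the fundamental lemma, the linear sieve, and the Bombieri--Vinogradov theorem with its bilinear form. No result of \cite{MS,GT1,GT2,Matomaki} is used, and the sieve calculations of Maynard and Chen are carried out in full.

\section{Outline of proof}\label{sec:outline}

Once the small primes have been sifted out, each sieve weight that we need has the same Fourier transform as a constant multiple of one fixed non-negative function $\nu$. The error saves every power of the logarithm, so Parseval's identity lets us substitute $\nu$ in the ternary problem. It then remains to compare the constants.

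\subsection{The Cram\'er model}
Throughout, $N$ is large, $x=N/4$, $\CI=(x,2x]$ and $\CL=\log x$. We fix $k\ge2$ distinct integers $h_1,\dots,h_k$ and a number $\eps\in(0,1/10]$. Implied constants may depend on these. A bound containing $\CL^{-\infty}$ is one that holds with $\CL^{-A}$ in its place for every fixed $A$. We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\mathbb Z$, and $\tau_j$ for the $j$-fold divisor function, with $\tau=\tau_2$. Put
\[
w=e^{\sqrt{\CL}},\qquad P=\prod_{p\le w}p,\qquad V=\frac{\varphi(P)}{P}\asymp\CL^{-1/2}.
\]
Integers coprime to $P$ are called \emph{rough}. The model is
\[
\nu(n)=\prod_{i=1}^k\rho(n+h_i),\qquad\text{where }\rho(n)=V^{-1}1_{(n,P)=1}.
\]

A function $f$ on $\CI$ is \emph{divisor-bounded} if $f(n)\ll(\CL\prod_i\tau(n+h_i))^{O(1)}$. In that case $f(n)\ll x^{o(1)}$ and $\sum_{n\in\CI}|f(n)|^2\ll x\CL^{O(1)}$. For such functions we put $\widehat f(\alpha)=\sum_{n\in\CI}f(n)e(\alpha n)$, and we write
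\[
f\approx g\qquad\text{if}\qquad\sup_\alpha|\widehat f(\alpha)-\widehat g(\alpha)|\ll x\CL^{-\infty}.
\]
Representations of $N$ are counted by the symmetric form
\[
T(f_1,f_2,f_3)=\sum_{\substack{n_1,n_2,n_3\in\CI\\ n_1+n_2+n_3=N}}f_1(n_1)f_2(n_2)f_3(n_3)
=\int_0^1\widehat f_1(\alpha)\widehat f_2(\alpha)\widehat f_3(\alpha)e(-N\alpha)\,d\alpha .
\]
By Cauchy--Schwarz and Parseval, for all divisor-bounded $f_2,f_3$,
\begin{equation}\label{eq:swap}
f\approx g\quad\Longrightarrow\quad T(f,f_2,f_3)=T(g,f_2,f_3)+O(x^2\CL^{-\infty}).
\end{equation}

\subsection{An approximation theorem}

\begin{definition}[Sieve weights]
A positive integer $q$ is \emph{$\eps$-factorable} if, for every $U\in[x^{1/3},x^{1/2}]$, we can write $q=dr$ with $d\le Ux^{-\eps}$ and $r\le x^{1/2}/U$. A \emph{sieve weight} $\theta$ and its \emph{mean} $\overline\theta$ are given by
\[
\theta(n)=\sum_{d_1\mid n+h_1}\cdots\sum_{d_k\mid n+h_k}\lambda(d_1,\dots,d_k),\qquad
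\overline\theta=\sum_{d_1,\dots,d_k}\frac{\lambda(d_1,\dots,d_k)}{d_1\cdots d_k},
\]
where $\lambda(d_1,\dots,d_k)\ll(\CL\tau(d_1\cdots d_k))^{O(1)}$, and $\lambda$ vanishes unless $d_1\cdots d_k$ is rough and $\eps$-factorable.
\end{definition}

Every $q\le x^{1/3-\eps}$ is $\eps$-factorable, and no $q>x^{1/2-\eps}$ is. Note that $\overline\theta$ is the average obtained by treating $n+h_1,\dots,n+h_k$ as independent integer variables.

\begin{definition}[Prime-like functions]
Let $\Lambda'(n)=\log n$ if $n$ is prime, and $\Lambda'(n)=0$ otherwise. We call $F$ \emph{prime-like of density $\kappa$} if either $F=\Lambda'$ and $\kappa=1$, or
\[
F(n)=\sum_{\ell p=n}a_\ell\log p,\qquad \kappa=\sum_\ell\frac{a_\ell}{\ell},
\]
where $a_\ell\ll1$ is supported on those $\ell\in[x^{1/3},3x^{2/3}]$ with no prime factor below $x^{1/8}$.
\end{definition}

In both cases $\kappa\ll\CL$. For $n\asymp x$ we have $F(n)=0$ if $n$ has a prime factor below $x^{1/8}$, and consequently $F(n)\ll\CL$.

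\begin{theorem}\label{th:approx}
Let $\theta$ be a sieve weight.
\begin{enumerate}
\item[(i)] We have $\theta\nu\approx\overline\theta\nu$.
\item[(ii)] If $d_j=1$ throughout the support of $\lambda$, and $F$ is prime-like of density $\kappa$, then
\[
VF(n+h_j)\theta(n)\nu(n)\approx\kappa\overline\theta\nu(n).
\]
\end{enumerate}
\end{theorem}

\subsection{Almost twin primes and the model}
Applying Theorem~\ref{th:approx} to the weights of Maynard and of Chen gives the next two propositions.

\begin{proposition}\label{prop:Maynard}
There are a divisor-bounded function $\omega\ge0$ and numbers $1\le c_0,c_1\ll\CL^{O(1)}$ such that
\[
\omega\approx c_0\nu,\qquad \omega(n)\Lambda'(n+h_j)\approx c_1\nu(n)\ \text{ for every $j$},\qquad kc_1\ge\frac{\log k}{1440}\,c_0\CL .
\]
\end{proposition}

\begin{proposition}\label{prop:Chen}
Let $k=2$ and $(h_1,h_2)=(0,2)$. There are a divisor-bounded function $g$ and a number $\CL^{-1}\le c\ll\CL^{O(1)}$ such that $g\approx c\nu$ and
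\[
g(n)\le f(n):=V\Lambda'(n)\nu(n)1_{n+2=P_2}\qquad(n\in\CI).
\]
\end{proposition}

The difficulty in Theorem~\ref{th:Maynard} is that Maynard's sieve does not say which of the $n+h_j$ begins a cluster of primes. However, under the weight $\omega$ the tuple contains $\gg\log k$ primes on average, and fewer than $m$ of them fail to begin a cluster. We therefore count representations by arbitrary primes $n_1+h_a$, $n_2+h_b$, $n_3+h_c$, sum over $h_a+h_b+h_c=0$, and remove the failures by a union bound.

Section~\ref{sec:model} records two properties of the model, and Section~\ref{sec:deduce} deduces the main theorems from the propositions. These are derived from Theorem~\ref{th:approx} in Section~\ref{sec:weights}. That theorem is proved in Section~\ref{sec:approx}, from estimates stated in Section~\ref{sec:exp} and proved in Appendix~\ref{app}.

\section{The Cram\'er model and the fundamental lemma}\label{sec:model}

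Let $\eta=\eps/(2k)$. We use the fundamental lemma \cite[Lemma 6.3]{IK} with level $x^\eta$, so that its relative error is $O(e^{-\eta\sqrt\CL})$. It provides coefficients $|\xi_u^\pm|\le1$, supported on $u\mid P$ with $u\le x^\eta$, such that
\begin{equation}\label{eq:FL}
\sum_{u\mid n}\xi_u^-\le1_{(n,P)=1}\le\sum_{u\mid n}\xi_u^+,\qquad
\sum_u\xi_u^\pm\gamma(u)=(1+O(\CL^{-\infty}))\prod_{p\le w}(1-\gamma(p)),
\end{equation}
uniformly for multiplicative $\gamma$ with $0\le\gamma(p)\le\min(3k/p,1-p^{-2})$. Put $\rho^\pm(n)=V^{-1}\sum_{u\mid n}\xi^\pm_u$.

\begin{lemma}\label{le:rho}
Let $q\le x^{1/2}$ and $(c,q,P)=1$, and let $\CJ\subseteq\CI$ be an interval. Then
\[
\sum_{\substack{n\in\CJ\\ n\equiv c\md q}}\rho(n)=\frac{|\CJ|}{\varphi(q)}+O\Bigl(\frac{x\CL^{-\infty}}q\Bigr),
\]
and the same holds for $\rho^+$ and $\rho^-$.
\end{lemma}

\begin{proof}
As $\rho^-\le\rho\le\rho^+$, it is enough to treat $\rho^\pm$. Only $u$ coprime to $q$ contribute. Taking $\gamma(u)=1_{(u,q)=1}/u$ in \eqref{eq:FL}, we find that the sum equals
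\[
(1+O(\CL^{-\infty}))\frac{|\CJ|}{q}\prod_{p\mid(q,P)}\Bigl(1-\frac1p\Bigr)^{-1}+O(x^\eta/V).
\]
Extending the product to all $p\mid q$ changes it by a factor $1+O(\CL/w)$.
\end{proof}

\begin{lemma}\label{le:count}
Suppose that for each prime $p$ the congruence $n_1+n_2+n_3\equiv N\pmod p$ has a solution with $p\nmid\prod_{i,j}(n_i+h_j)$. Then $T(\nu,\nu,\nu)\gg x^2$.
\end{lemma}

\begin{proof}
Take $n_1,n_2\in(x,3x/2)$, so that $n_3=N-n_1-n_2\in\CI$. For $u\le x^\eta$, the number of pairs with $u\mid\prod_{i,j}(n_i+h_j)$ is $\gamma(u)x^2/4+O(ux)$, where $\gamma(u)$ is the proportion of such pairs modulo $u$. This is multiplicative, with $\gamma(p)\le3k/p$, and $\gamma(p)\le1-p^{-2}$ by hypothesis. By \eqref{eq:FL}, the number of pairs for which the product is rough is $\gg x^2\prod_{p\le w}(1-\gamma(p))\gg x^2V^{3k}$.
\end{proof}

\section{Proof of Theorems \ref{th:Maynard} and \ref{th:Chen} assuming Propositions \ref{prop:Maynard} and \ref{prop:Chen}}\label{sec:deduce}

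In both proofs we write $T_0=T(\nu,\nu,\nu)$.

\begin{proof}[Proof of Theorem~\ref{th:Maynard}]
Let $k=2K+1$ be the least odd integer with $\log k\ge12000m$, and put $W=\prod_{p\le3k}p$ and $H=kW$. We index the shifts by $|j|\le K$ and take $h_j=jW$.

Lemma~\ref{le:count} gives $T_0\gg x^2$. Indeed, for $p\le3k$ its hypothesis asks that $N$ be a sum of three non-zero residues, which holds as $N$ is odd. For $p>3k$, at most $3kp$ of the $p^2$ solutions are excluded.

Call a prime $p$ \emph{bad} if $[p,p+H]$ contains fewer than $m$ primes. With $\omega$ as in Proposition~\ref{prop:Maynard}, put
\[
\omega_j(n)=\omega(n)\Lambda'(n+h_j),\qquad\beta_j(n)=\omega_j(n)1_{n+h_j\text{ is bad}}.
\]
There cannot be $m$ bad primes among the $n+h_j$, since the smallest of them would not be bad. Hence
\begin{equation}\label{eq:bad}
\sum_j\beta_j(n)\le m\log(3x)\,\omega(n)\qquad(n\in\CI).
\end{equation}
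If $a+b+c=0$ and $n_1+n_2+n_3=N$, then $n_1+h_a$, $n_2+h_b$ and $n_3+h_c$ also have sum $N$. It is therefore enough to prove the positivity of
\[
S=\sum_{\substack{|a|,|b|,|c|\le K\\ a+b+c=0}}T(\omega_a-\beta_a,\omega_b-\beta_b,\omega_c-\beta_c).
\]
The union bound and symmetry, followed by \eqref{eq:swap}, give
\begin{align*}
S&\ge\sum_{a+b+c=0}\bigl(T(\omega_a,\omega_b,\omega_c)-3T(\beta_a,\omega_b,\omega_c)\bigr)\\
&=\sum_{a+b+c=0}\bigl(c_1^3T_0-3c_1^2T(\beta_a,\nu,\nu)\bigr)+O(x^2\CL^{-\infty}).
\end{align*}
There are $3K^2+3K+1\ge k^2/2$ triples, and at most $k$ of them have a given $a$. By \eqref{eq:bad} and $\omega\approx c_0\nu$ we conclude that
\[
S\ge kc_1^2T_0\Bigl(\frac{kc_1}2-3mc_0\log(3x)\Bigr)+O(x^2\CL^{-\infty}).
\]
Our choice of $k$ makes $kc_1/2\ge4mc_0\CL$, so $S>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Chen}]
Take the shifts $0$ and $2$. In Lemma~\ref{le:count} we may use $n_i\equiv-1$ for $p=2,3$, since $N\equiv3\pmod6$. For $p\ge5$ there are $p-2$ permitted residues, and sums of three of them cover all classes by the Cauchy--Davenport theorem. Thus $T_0\gg x^2$.

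Let $f,g,c$ be as in Proposition~\ref{prop:Chen}. For divisor-bounded $f_2,f_3\ge0$ we have
\[
T(f,f_2,f_3)\ge T(g,f_2,f_3)=cT(\nu,f_2,f_3)+O(x^2\CL^{-\infty}).
\]
Since $f$ and $\nu$ are both non-negative, this can be applied in each argument in turn, as in \cite{GT2}. It gives $T(f,f,f)\ge c^3T_0+O(x^2\CL^{-\infty})>0$.
\end{proof}

\section{Maynard's weights and Chen's weights}\label{sec:weights}

\subsection{Proof of Proposition \ref{prop:Maynard}}
We use the product weights of Maynard \cite{Maynard} and Tao, written in Selberg's diagonal form. Let $\eps=1/10$, $R=x^{1/10}$ and $Z=V\log R$, so that $Z\to\infty$. In this subsection $r$ and $r_i$ run over squarefree rough integers, and $t_r=\log r/\log R$. For $t\ge0$,
\begin{equation}\label{eq:harm}
tZ\le\sum_{r\le R^t}\frac1{\varphi(r)}\le1+2tZ.
\end{equation}
For the lower bound, multiply by $V^{-1}=\sum_{u\mid P}1/\varphi(u)$ and use $\sum_{n\le y}\mu(n)^2/\varphi(n)\ge\log y$. For the upper bound, apply Mertens' theorem to $\prod_{w<p\le R^t}(1-1/p)^{-1}$.

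Put $\delta=1/(24k\log k)$. Let $G(t)=1/(t+\delta)$ for $0\le t\le(k-1)\delta$, and $G(t)=0$ for larger $t$. Then $G$ is non-increasing and supported in $[0,1/2]$, with $\int G=\log k$ and $\int G^2=24(k-1)\log k$. Write $y_r=G(t_r)$ and $S_i=\sum_ry_r^i/\varphi(r)$. Partial summation in \eqref{eq:harm} shows that, for large $x$,
\begin{equation}\label{eq:S12}
Z\log k\le S_1\le3Z\log k,\qquad12Zk\log k\le S_2\le72Zk\log k.
\end{equation}

Define
\[
\psi_r(n)=\frac1{\varphi(r)}\prod_{p\mid r}(1-p1_{p\mid n}),\qquad
\sigma(n)=\sum_{r_1\cdots r_k\le R}\ \prod_{i=1}^ky_{r_i}\psi_{r_i}(n+h_i),\qquad\omega=\sigma^2\nu .
\]
Let $\sigma_j$ be the same sum with $\psi_{r_j}(n+h_j)$ replaced by $1/\varphi(r_j)$. If $n\in\CI$ and $n+h_j$ is prime, then $\sigma(n)=\sigma_j(n)$.

When $\sigma$ or $\sigma_j$ is multiplied out, the coefficient of $\prod_i1_{d_i\mid n+h_i}$ vanishes unless $d_1\cdots d_k\le R$, and it is
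\[
\ll\prod_i\sum_{r\le R,\ d_i\mid r}\frac{d_i}{\varphi(r)}\ll\CL^k .
\]
Since $R^2\le x^{1/3-\eps}$, both $\sigma^2$ and $\sigma_j^2$ are sieve weights, and the latter has $d_j=1$.

The function $1-p1_{p\mid n}$ has average $0$ and mean square $p-1$. So the average of $\psi_r\psi_{r'}$ is $1_{r=r'}/\varphi(r)$. Theorem~\ref{th:approx} therefore gives both required approximations, with
\begin{align*}
c_0=\overline{\sigma^2}&=\sum_{r_1\cdots r_k\le R}\ \prod_{i=1}^k\frac{y_{r_i}^2}{\varphi(r_i)},\\
Vc_1=\overline{\sigma_j^2}&=\sum_{r_2,\dots,r_k}\ \prod_{i=2}^k\frac{y_{r_i}^2}{\varphi(r_i)}\Biggl(\sum_{r_1\le R/(r_2\cdots r_k)}\frac{y_{r_1}}{\varphi(r_1)}\Biggr)^2 .
\end{align*}
Clearly $1\le c_0\le S_2^k$. The innermost sum equals $S_1$ whenever $t_{r_2}+\dots+t_{r_k}\le1/2$, so its square is always at least $S_1^2(1-2t_{r_2}-\dots-2t_{r_k})$. As $t_ry_r^2\le y_r$ and $S_2\ge4kS_1$, we get
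\[
Vc_1\ge S_1^2\bigl(S_2^{k-1}-2kS_1S_2^{k-2}\bigr)\ge\tfrac12S_1^2S_2^{k-1}.
\]
By \eqref{eq:S12}, $kc_1/c_0\ge kS_1^2/(2VS_2)\ge(\log R)(\log k)/144$, as required.\qed

\subsection{The linear sieve}
For $x^{1/8}\le z\le D\le x$, let $\theta^\pm_{D,z}(n)$ be the sum of $\mu(d)$ over those divisors $d=p_1\cdots p_r$ of $n$, including $d=1$, for which $z>p_1>\dots>p_r>w$ and
\[
p_1\cdots p_{l-1}p_l^3<D\quad\text{for all odd $l\le r$ (sign $+$), or all even $l\le r$ (sign $-$).}
\]
Write $\overline{\theta^\pm_{D,z}}$ for the sum of $\mu(d)/d$ over all $d$ of this shape, and put $s=\log D/\log z$. The linear sieve (see \cite{IwRosser}, or \cite[Chapters 11 and 12]{Cribro}) states that $\theta^+_{D,z}$ majorizes, and $\theta^-_{D,z}$ minorizes, the indicator of having no prime factor in $(w,z)$. Its bounds for the main terms, combined with Mertens' theorem, read
\begin{equation}\label{eq:linear}
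\begin{aligned}
V\overline{\theta^+_{D,z}}&\le\frac{2+o(1)}{\log D}&&(1\le s\le3),\\
V\overline{\theta^-_{D,z}}&\ge\frac{2\log(s-1)+o(1)}{\log D}&&(2\le s\le4).
\end{aligned}
\end{equation}

We also need an observation of Iwaniec \cite{IwNew}; compare the treatment of the semilinear sieve in \cite{Ter}. Let $d$ occur in $\theta^+_{D,z}$, or in $\theta^-_{D,z}$ with $z^2\le D$. Then
\begin{equation}\label{eq:greedy}
\text{if $D=D_1D_2$ with $D_1,D_2\ge1$, then $d=d_1d_2$ with $d_1\le D_1$ and $d_2\le D_2$.}
\end{equation}
Indeed, $p_1\cdots p_{l-1}p_l^2\le D$ for every $l\le r$. If $p_1\cdots p_{l-1}=d_1d_2$ has already been split in this way, then $(d_1p_l)(d_2p_l)\le D_1D_2$, so one of the two factors has room for $p_l$.

\subsection{Proof of Proposition \ref{prop:Chen}}
We use Chen's weights and switching, with the cut at $x^{1/3}$ lowered slightly as in \cite{MS}. Let $\eps$ be a small absolute constant, and put $z=x^{1/8}$, $y=x^{1/3-\eps}$ and $D=x^{1/2-\eps}$. Define
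\[
\theta_1(n)=\theta^-_{D,z}(n+2)-\frac12\sum_{z\le p<y}1_{p\mid n+2}\,\theta^+_{D/p,z}(n+2),\qquad
\theta_2(n)=\theta^+_{D,\sqrt D}(n).
\]
Both are sieve weights. To see this, apply \eqref{eq:greedy} with $D_2=x^{1/2}/U$, and with $D_1=Ux^{-\eps}$ or $D_1=Ux^{-\eps}/p$. The latter is at least $1$ because $p<y$.

Let $b(p)=1/2$ for $p<y$ and $b(p)=1$ otherwise. Let $F$ be the prime-like function whose non-zero coefficients are
\[
a_{p_1p_2}=\frac{b(p_1)\log(2x)}{\log(x/(p_1p_2))}\qquad(z\le p_1<p_2,\quad p_2\ge y,\quad p_1p_2^2\le3x).
\]
Note that $zy\le p_1p_2\le(3x)^{2/3}$ here. Suppose that $n\in\CI$, and that $n+2$ is rough and not divisible by the square of a prime $p\ge z$. We claim that
\begin{equation}\label{eq:chen}
1_{n+2=P_2}\ge\theta_1(n)-\frac{F(n+2)}{\log(2x)} .
\end{equation}
If $n+2$ has a prime factor below $z$, then $\theta_1(n)\le0$. Otherwise $\theta_1(n)\le1-j/2$, where $j$ counts the prime factors below $y$. We may therefore assume that $j\le1$ and that $n+2$ has at least three prime factors. Since $zy^3>3x$, we then have $n+2=p_1p_2p_3$ with $z\le p_1<p_2<p_3$ and $p_2\ge y$. Now $1-j/2=b(p_1)\le a_{p_1p_2}\log p_3/\log(2x)$, which proves \eqref{eq:chen}.

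Multiply \eqref{eq:chen} by $V\Lambda'(n)\nu(n)$, and use $\Lambda'(n)\le\theta_2(n)\log(2x)$ in the last term. This gives
\[
f(n)\ge g(n):=V\Lambda'(n)\theta_1(n)\nu(n)-VF(n+2)\theta_2(n)\nu(n)
\]
for all but $O(x/z)$ integers $n\in\CI$. At those integers we redefine $g(n)=0$. By Theorem~\ref{th:approx}(ii) we have $g\approx c\nu$ with $c=\overline{\theta_1}-\kappa\overline{\theta_2}$, where $\kappa$ is the density of $F$.

It remains to bound $c$ from below. The constants in $O(\eps)$ below are absolute, and $x$ is large in terms of $\eps$. By the prime number theorem $\kappa=\frac12I+O(\eps)$, where
\[
I=\int_{1/8}^{1/3}\int_{1/3}^{(1-t)/2}\frac{du\,dt}{tu(1-t-u)}=\int_{1/8}^{1/3}\frac{\log(2-3t)}{t(1-t)}\,dt.
\]
The tangent at $t=1/6$ gives $\log(2-3t)\le\log\frac32+\frac13-2t<\frac34-2t$. Hence
\[
I<\tfrac34\log\tfrac83-\tfrac54\log\tfrac{21}{16}<0.4<\log\tfrac32.
\]
Finally, \eqref{eq:linear} yields
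\[
cV\CL\ge4\log3-\int_{1/8}^{1/3}\frac{dt}{t(1/2-t)}-4\kappa-O(\eps)=2\Bigl(\log\frac32-I\Bigr)-O(\eps),
\]
the integral being $2\log6$. For small enough $\eps$ we obtain $c\gg\CL^{-1/2}$.\qed

\section{Exponential sum estimates}\label{sec:exp}

From now on $F$ is either prime-like of density $\kappa$, or $F=\rho$ and $\kappa=1$. A starred maximum is over the classes $c\pmod q$ with $(c,q)=1$ in the first case, and over those with $(c,q,P)=1$ in the second. Both lemmas hold for every fixed $\eps>0$ and are proved in Appendix~\ref{app}.

\subsection{Major arc estimate}
For the major arcs we need only the following form of the Bombieri--Vinogradov theorem, in which $\CJ$ runs over subintervals of $\CI$.

\begin{lemma}\label{le:major}
We have
\[
\sum_{q\le x^{1/2-\eps}}\ \maxs_{c\md q}\ \max_{\CJ}\Biggl|\sum_{\substack{n\in\CJ\\ n\equiv c\md q}}F(n)-\frac{\kappa|\CJ|}{\varphi(q)}\Biggr|\ll x\CL^{-\infty}.
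\]
\end{lemma}

\subsection{Minor arc estimate}
The next lemma is the reason for requiring the moduli to factor.

\begin{lemma}\label{le:minor}
Let $Q=\CL^B$ with $B\ge1$ fixed. Suppose that $|\alpha-a/s|\le s^{-2}$, where $(a,s)=1$ and $Q<s\le x/Q$. Then
\[
\sum_{q\ \eps\text{-factorable}}\ \maxs_{c\md q}\Biggl|\sum_{\substack{n\in\CI\\ n\equiv c\md q}}F(n)e(\alpha n)\Biggr|\ll x\CL^{10}Q^{-1/16}.
\]
\end{lemma}

\section{Proof of Theorem \ref{th:approx}}\label{sec:approx}

Since $V\rho^2=\rho$, part (i) is the assertion of part (ii) for $F=\rho$, with no condition on $d_j$. We treat the two parts together. After relabelling and translating we may take $j=1$ and $h_1=0$, as a bounded shift of $\CI$ costs only $x^{o(1)}$. We have $V\rho F=F$ on $\CI$, so the claim is that, uniformly in $\alpha$,
\[
\sum_{n\in\CI}\bigl(F(n)\theta(n)-\kappa\overline\theta\rho(n)\bigr)e(\alpha n)\prod_{i=2}^k\rho(n+h_i)\ll x\CL^{-\infty}.
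\]

\subsection{Reduction to arithmetic progressions}
By Lemma~\ref{le:rho} with $q=1$, the non-negative function $\rho^+-\rho$ has sum $O(x\CL^{-\infty})$ over $\CI$, and hence over any bounded shift of $\CI$. All the factors above are divisor-bounded, as is $\rho^+(n+h_i)$. So Cauchy--Schwarz allows us to replace $\rho(n+h_i)$ by $\rho^+(n+h_i)$ for $i=2,\dots,k$ in turn. The product then expands into indicators of residue classes to moduli $u\mid P$ with $u\le x^{\eps/2}$. The coefficients attached to a given $u$ have total size at most $(\tau(u)/V)^k$.

Next expand $\theta$ and $\overline\theta$. If two of the $d_i$ share a prime factor $p$, then $p>w$, so the term vanishes identically in $\theta$. Such terms contribute $\ll\CL^{O(1)}\sum_{p>w}p^{-2}\ll\CL^{-\infty}$ to $\overline\theta$, and we discard them. Each remaining term of $\theta$ restricts $n$ to one class modulo $d=d_1\cdots d_k$. This class is coprime to $d$ if $d_1=1$, because $0<|h_i|<w$ for $i\ge2$.

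Both $F$ and $\rho$ are supported on rough integers, so only reduced classes modulo $u$ matter. Put
\[
\Delta(d,u)=\maxs_{c\md{du}}\Biggl|\sum_{\substack{n\in\CI\\ n\equiv c\md{du}}}F(n)e(\alpha n)-\frac\kappa d\sum_{\substack{n\in\CI\\ n\equiv c\md u}}\rho(n)e(\alpha n)\Biggr|.
\]
We must show that $\sum_{d,u}\tau(du)^{O(1)}\Delta(d,u)\ll x\CL^{-\infty}$, where $d$ is rough and $\eps$-factorable and $u$ is as above. Trivially $\Delta(d,u)\ll x\CL^2/(du)$. By Cauchy--Schwarz it therefore suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{d,u}\Delta(d,u)\ll x\CL^{12}Q^{-1/16}
\end{equation}
for $Q=\CL^B$ and every fixed $B\ge1$. By Dirichlet's theorem, choose a reduced fraction $a/s$ with $s\le x/Q$ and $|\alpha-a/s|\le Q/(sx)$.

\subsection{Establishing \eqref{eq:goal} on the minor arcs}
Suppose that $s>Q$. The product $du$ determines $d$ and $u$, and both $du$ and $u$ are $(\eps/2)$-factorable. Apply Lemma~\ref{le:minor} separately to the two sums in $\Delta(d,u)$. Since $\sum_d|\kappa|/d\ll\CL^2$, this gives \eqref{eq:goal}.

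\subsection{Establishing \eqref{eq:goal} on the major arcs}
Suppose that $s\le Q$, and put $v=[u,s]$. As $Q<w$, no prime factor of $v$ exceeds $w$, and so $(d,v)=1$. Split the class modulo $u$ into at most $Q$ classes modulo $v$. On each of them $e(an/s)$ is constant, and only the reduced ones contribute. Removing $e((\alpha-a/s)n)$ by partial summation, we get
\[
\Delta(d,u)\ll Q^2\maxs_{c\md{dv}}\ \max_\CJ\Biggl|\sum_{\substack{n\in\CJ\\ n\equiv c\md{dv}}}F(n)-\frac\kappa d\sum_{\substack{n\in\CJ\\ n\equiv c\md v}}\rho(n)\Biggr|.
\]
By Lemma~\ref{le:rho} and $\varphi(d)=d(1+O(\CL/w))$, the second term equals
\[
\frac{\kappa|\CJ|}{\varphi(dv)}+O\Bigl(\frac{x\CL^{-\infty}}{dv}\Bigr).
\]
Each modulus $dv$ is at most $x^{1/2-\eps/3}$, and it arises from at most $Q$ pairs $(d,u)$ because $v/u$ divides $s$. Lemma~\ref{le:major} now bounds the left side of \eqref{eq:goal} by $O(x\CL^{-\infty})$. This completes the proof of Theorem~\ref{th:approx}.\qed

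\appendix

\section{Proof of the exponential sum estimates}\label{app}

\subsection{Major arc estimate}

\begin{proof}[Proof of Lemma~\ref{le:major}]
For $F=\rho$ this follows from Lemma~\ref{le:rho}, and for $F=\Lambda'$ it is the Bombieri--Vinogradov theorem \cite[Theorem 17.1]{IK}. In the remaining case we use the bilinear form of that theorem, which is \cite[Theorem 17.4]{IK} together with the Siegel--Walfisz theorem. It gives
\begin{equation}\label{eq:BV}
\sum_{q\le x^{1/2-\eps}}\max_{(c,q)=1}\Biggl|\sum_{n\equiv c\md q}F_0(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}F_0(n)\Biggr|\ll x\CL^{-\infty}
\end{equation}
whenever $F_0$ is the Dirichlet convolution of a bounded sequence on $[M,2M]$ with the restriction of $\Lambda'$ to a subinterval of $[1,2x/M]$, and $x^{1/3}\ll M\ll x^{2/3}$.

Cut the range of $\ell$ into $O(\CL^{A+1})$ intervals $[M,(1+\CL^{-A})M)$. On each, replace the condition $\ell p\in\CJ$ by $Mp\in\CJ$, so that \eqref{eq:BV} applies. Altogether this changes $F1_\CJ$ by $O(\CL)$ on two intervals of length $O(x\CL^{-A})$, which costs $O(x\CL^{2-A})$. As $A$ is arbitrary, \eqref{eq:BV} holds for $F_0=F1_\CJ$.

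To take the maximum over $\CJ$ inside the sum, round the endpoints of $\CJ$ to a grid of spacing $x\CL^{-A}$. The cost is again $O(x\CL^{2-A})$, and we may sum \eqref{eq:BV} over the $O(\CL^{2A})$ resulting intervals. Finally, $\sum_{n\in\CJ}F(n)=\kappa|\CJ|+O(x\CL^{-\infty})$ by the prime number theorem, and the terms with $(n,q)>1$ contribute $O(x^{7/8}\CL)$.
\end{proof}

\subsection{Minor arc estimate for type II sums}
We recall two classical bounds (see \cite[Lemma 2.2]{Vaughan} and its proof). If $|\beta-b/t|\le t^{-2}$ with $(b,t)=1$, then for $X,Y\ge1$ and real $\gamma$,
\begin{align}
\sum_{n\le Y}\min\Bigl(\frac Xn,\frac1{\|\beta n\|}\Bigr)&\ll\Bigl(\frac Xt+Y+t\Bigr)\log(2tY),\label{eq:V1}\\
\sum_{n\le Y}\min\Bigl(X,\frac1{\|\beta n+\gamma\|}\Bigr)&\ll\Bigl(\frac Yt+1\Bigr)(X+t\log 2t).\label{eq:V2}
\end{align}
For the rest of the paper $\alpha$ and $Q$ are as in Lemma~\ref{le:minor}, so that \eqref{eq:V1} gives
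\begin{equation}\label{eq:basic}
\sum_{n\le x/Q}\min\Bigl(\frac xn,\frac1{\|\alpha n\|}\Bigr)\ll\frac{x\CL}Q .
\end{equation}
We write $m\sim M$ for $M\le m<2M$. The opening use of Cauchy--Schwarz in the next proof follows \cite{Mikawa,Matomaki,MS}. We then handle the quadratic phase by counting differences of squares with \eqref{eq:basic}, which works for all $D$ at once.

\begin{lemma}[Type II estimate]\label{le:II}
Let $M,L,D,R\ge1$ satisfy $ML\asymp x$, $D\ll Lx^{-\eps}$ and $DR^2\ll Mx^{-\eps}$. If $|a_m|,|b_n|,|\zeta_{d,r}|\le1$ and $(c_{d,r},dr)=1$, then
\[
S:=\sum_{d\sim D}\sum_{r\sim R}\zeta_{d,r}\sum_{\substack{m\sim M,\ n\sim L,\ mn\in\CI\\ mn\equiv c_{d,r}\md{dr}}}a_mb_ne(\alpha mn)\ll x\CL^4Q^{-1/16}.
\]
\end{lemma}

\begin{proof}
Put $X=x/(DR)^2\gg x^{2\eps}$ and $Q_1=Q^{1/8}$. Cauchy--Schwarz in $(d,m)$ gives
\[
|S|^2\ll DM\sum_{d\sim D}\ \sum_{r_1,r_2\sim R}\ \sum_{n_1,n_2\sim L}\Bigl|\sum_me(\alpha m(n_2-n_1))\Bigr|,
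\]
where $m\sim M$ satisfies $mn_i\in\CI$ and $mn_i\equiv c_{d,r_i}\pmod{dr_i}$ for $i=1,2$.

Fix $d,r_1,r_2,n_1$, and let $g=(r_1,r_2)$ and $\beta=\alpha d^2r_1r_2$. The congruences force $c_{d,r_1}n_2\equiv c_{d,r_2}n_1\pmod{dg}$, so $n_2$ lies in one class modulo $dg$. For each such $n_2$, the variable $m$ runs over a (possibly empty) progression of difference $dr_1r_2/g\ll M$. Summing the geometric series, we bound the sum over $n_2$ by
\[
\ll\sum_{\ell\le L/(Dg)+1}\min\Bigl(\frac{Mg}{DR^2},\frac1{\|\beta\ell+\gamma\|}\Bigr)
\]
for some real $\gamma$. Choose a reduced fraction $b/t$, depending only on $d,r_1,r_2$, with $t\le X/Q_1$ and $|t\beta-b|\le Q_1/X$. By \eqref{eq:V2} the last sum is
\[
\ll\CL\Bigl(\frac Xt+t+\frac LD+\frac{Mg}{DR^2}\Bigr)\ll\CL X\Bigl(\frac1t+\frac1{Q_1}+\frac g{x^\eps}\Bigr).
\]
Since $\sum_{r_1,r_2\sim R}g\ll R^2\CL$, it follows that
\begin{equation}\label{eq:SE}
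|S|^2\ll x^2\CL\Bigl(\frac1{Q_1}+\frac E{DR^2}\Bigr),
\end{equation}
where $E$ is the number of triples $(d,r_1,r_2)$ with $t\le Q_1$.

For $r_1,r_2\sim R$ and any $t\le Q_1$, let $J=J(r_1,r_2,t)$ count the $d\sim D$ with $\|\alpha d^2r_1r_2t\|\le Q_1/X$. Then $E\le\sum J$. Together with $0$, these $J$ integers form at least $J^2/2$ pairs $d>d'$. Each pair gives a factorization
\[
n=(d-d')(d+d')r_1r_2t
\]
of a positive integer $n\le Y:=16D^2R^2Q_1$ with $\|\alpha n\|\le2Q_1/X\le Y/x$. We have $Y\le x/Q$, and each such $n$ contributes at least $x/Y$ to \eqref{eq:basic}. So there are $O(Y\CL/Q)$ such $n$, and
\[
\sum J^2\ll\Bigl(\frac{Y\CL}Q\Bigr)^{1/2}\Bigl(\sum_{n\le Y}\tau_5(n)^2\Bigr)^{1/2}\ll Y\CL^{13}Q^{-1/2}.
\]
Thus $E\ll(R^2Q_1\sum J^2)^{1/2}\ll DR^2\CL^7Q^{-1/8}$, and \eqref{eq:SE} proves the lemma.
\end{proof}

\subsection{Minor arc estimate for sums over primes}

\begin{proof}[Proof of Lemma~\ref{le:minor}]
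Consider Dirichlet convolutions of sequences $a_m,b_n\ll\CL$. Say that one is of type I if $a_m$ is supported on $m\le x^{1/3}$ and $b_n$ is $1$ or $\log n$. Say that it is of type II if $m,n\gg x^{1/3}$ in all non-zero terms with $mn\in\CI$.

If $F=\rho$, Lemma~\ref{le:rho} lets us replace $F$ by its majorant $\rho^+$ at a cost $O(x\CL^{-\infty})$. This is of type I, with $m\mid P$. If $F=\Lambda'$, we replace it by the von Mangoldt function $\Lambda$ at a cost $O(x^{1-\eps}\CL)$. On $\CI$ we have Vaughan's identity \cite[Proposition 13.4]{IK}
\[
\Lambda=\mu_{\le}*\log-(\mu_\le*\Lambda_\le)*1+\mu_>*(\Lambda_>*1),
\]
where the subscripts denote truncation at $x^{1/3}$. Both bracketed functions are bounded by $\log$, and the first is supported on $[1,x^{2/3}]$. After splitting it at $x^{1/3}$, every term is of type I or II. The other prime-like functions are of type II as they stand.

In a type I sum only $m$ coprime to $q$ occur, by the restriction on $c$. For each of them $n$ runs over one class modulo $q$. We remove any logarithm by partial summation, sum the geometric series, and put $\ell=mq$. The total is
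\[
\ll\CL^2\sum_{\ell\le x^{5/6}}\tau(\ell)\min\Bigl(\frac x\ell,\frac1{\|\alpha\ell\|}\Bigr)
\ll\CL^2\Bigl(\sum_{\ell\le x}\frac{x\tau(\ell)^2}\ell\Bigr)^{1/2}\Bigl(\frac{x\CL}Q\Bigr)^{1/2}\ll x\CL^5Q^{-1/2},
\]
by Cauchy--Schwarz and \eqref{eq:basic}.

A type II sum splits into $O(\CL)$ ranges $m\sim M$, $n\sim L$ with $ML\asymp x$. By symmetry we may assume that $L\le M$, so there is some $U\asymp L$ in $[x^{1/3},x^{1/2}]$. Factor each modulus as $q=dr$ with this $U$, and split further into $O(\CL^2)$ ranges $d\sim D$, $r\sim R$. Then
\[
D\ll Lx^{-\eps},\qquad DR^2\ll x^{1-\eps}/L\ll Mx^{-\eps}.
\]
Let $c_{d,r}$ be the maximizing classes, and choose $\zeta_{d,r}$ to remove the absolute values, with $\zeta_{d,r}=0$ for pairs that do not occur. After we divide $a_m$ and $b_n$ by $O(\CL)$, Lemma~\ref{le:II} applies to each piece. The total is $O(x\CL^9Q^{-1/16})$.
\end{proof}

\begin{thebibliography}{99}

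\bibitem{BST} P.-Y. Bienvenu, X. Shao and J. Ter\"av\"ainen, \emph{A transference principle for systems of linear equations, and applications to almost twin primes}, arXiv:2106.09001.

\bibitem{Chen} J. R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica \textbf{16} (1973), 157--176.

\bibitem{Cribro} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{GreenTao} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux \textbf{18} (2006), 147--182.

\bibitem{Grimmelt} L. Grimmelt, \emph{Goldbach numbers in short intervals -- a nonnegative model approach}, arXiv:1910.05187.

\bibitem{GT1} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with almost twin primes}, arXiv:2207.08805.

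\bibitem{GT2} L. Grimmelt and J. Ter\"av\"ainen, \emph{The exceptional set in Goldbach's problem with two Chen primes}, arXiv:2508.16400.

\bibitem{IwRosser} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36} (1980), 171--202.

\bibitem{IwNew} H. Iwaniec, \emph{A new form of the error term in the linear sieve}, Acta Arith. \textbf{37} (1980), 307--320.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Matomaki} K. Matom\"aki, \emph{A Bombieri--Vinogradov type exponential sum result with applications}, J. Number Theory \textbf{129} (2009), 2214--2225.

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{Vinogradov's three primes theorem with almost twin primes}, Compos. Math. \textbf{153} (2017), 1220--1256; arXiv:1512.03213.

\bibitem{Maynard} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

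\bibitem{Mikawa} H. Mikawa, \emph{On exponential sums over primes in arithmetic progressions}, Tsukuba J. Math. \textbf{24} (2000), 351--360.

\bibitem{Ter} J. Ter\"av\"ainen, \emph{The Goldbach problem for primes that are sums of two squares plus one}, Mathematika \textbf{64} (2018), 20--70.

\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem{Zhang} Y. Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
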